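\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bW}{\mathbb W}
\newcommand{\git}{/\!\!/}
\newcommand{\Spin}{\mathit{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\pagestyle{plain}

\title{Hilbert's finiteness theorems and invariant theory for arc spaces: simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

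\begin{abstract}
Let $W$ be a faithful module for a simply connected semisimple group $G$ in characteristic zero. We determine when Hilbert's finiteness theorems hold for the arc space invariants of arbitrarily many copies of $W$ and $W^*$. Differential finite generation, finite presentation, finiteness of all higher syzygies, and vanishing of the higher cohomology of the current algebra are all equivalent to one inequality on the weights of $W$. It holds exactly for products of $SL_h$, $Sp_{2n}$, $G_2$ and $\Spin_7$ in their basic representations, and it bounds the degrees of all syzygies independently of the number of copies. For $G_2$ we determine the minimal generators of the nilradical of the arc ring of the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic zero, $G$ is a connected semisimple group over $K$ with Lie algebra $\g$, and $W$ is a finite-dimensional $G$-module. Following Weyl \cite{W}, we study all the modules $V=W^{\oplus p}\oplus {W^*}^{\oplus q}$ at once. A first fundamental theorem (FFT) lists generators of the rings $K[V]^G$, and a second fundamental theorem (SFT) lists their relations. For each $V$ these lists are finite.

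\begin{thm}[Hilbert]\label{thm:hilbert}
The ring $K[V]^G$ is finitely generated, and so are its ideal of relations and all its modules of higher syzygies.
\end{thm}

We call the following pairs $(G,W)$ \emph{basic}. Their generators are due to Weyl \cite{W} in the first two cases and to Schwarz \cite{S} in the last two. The number $m$ is explained below.
\[
\begin{array}{l|l|l|l}
G & W & \text{generators of } K[V]^G & m\\ \hline
SL_h & K^h & \text{contractions and determinants} & h\\
Sp_{2n} & K^{2n} & \text{the symplectic form} & n+1\\
G_2 & K^7 & \text{inner product, $3$-form $\varphi$, $4$-form $\psi$} & 6\\
\Spin_7 & K^8 & \text{inner product, Cayley $4$-form $\Phi$} & 10
\end{array}
\]

\subsection{Arc spaces}
For an affine scheme $X$, the points of the arc space $J_\infty(X)$ over a $K$-algebra $R$ are the $R[[t]]$-points of $X$. We write an arc in $V$ as $v=\sum_k v^{(k)}t^k$. Then $K[J_\infty(V)]$ is generated by the functions $x^{(k)}\colon v\mapsto x(v^{(k)})$ for $x\in V^*$. We give $x^{(k)}$ \emph{degree} $1$ and \emph{weight} $k$, and define a derivation by $\partial x^{(k)}=(k+1)x^{(k+1)}$.

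A differential algebra or ideal is \emph{differentially finitely generated} if it is generated by finitely many elements and their derivatives. An algebra is \emph{differentially finitely presented} if it is the quotient of a differential polynomial ring in finitely many variables by such an ideal.

For a connected graded algebra $A$, let $D_j(A)$ be its $j$-th Andr\'e--Quillen homology over $K$ with coefficients in $K$. This is the space of generators of homological degree $j$ in the minimal free differential graded algebra resolving $A$. Thus $D_0(A)=A_+/A_+^2$ is the space of minimal generators, and $D_1(A)=I/R_+I$ is the space of minimal relations in a minimal presentation $A=R/I$. The higher $D_j(A)$ record the syzygies which are not of Koszul type. The derivation acts on these spaces, and we put $\bar D_j=D_j/\partial D_j$.

\subsection{Invariant theory for arc spaces}
We are concerned with the ring
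\[A(V)=K[J_\infty(V)]^{J_\infty(G)}=K[J_\infty(V)]^{\g[t]}\]
and the natural map
\begin{equation}\label{eq:natural}
K[J_\infty(V\git G)]\longrightarrow A(V).
\end{equation}
The group $J_\infty(G)$ is not reductive, and differential ideals do not satisfy the ascending chain condition. So neither half of Hilbert's argument applies. In fact Linshaw, Schwarz and Song \cite{LSS1} showed that arc space invariants need not be differentially finitely generated. They asked for conditions which give finite generation even when \eqref{eq:natural} is not surjective. Linshaw and Song proved the FFT and SFT for $GL_h$, $Sp_{2n}$ and $SL_h$ by constructing standard monomial bases \cite{LS1,LS2,LS3}. A recent preprint of Nichols \cite{Ni} proves the FFT for $SO_n$.

Let $(\,,)$ be the Killing form and $\rho$ the half sum of the positive roots. Define
\[\kappa(W)=\max\{4(\mu,\rho)\mid \mu\text{ is a weight of }W\}.\]
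Then $\kappa(W^*)=\kappa(W)$, and a basic pair has $\kappa(W)=1-1/m$. Our main theorem says that this number decides whether Theorem \ref{thm:hilbert} holds on arcs.

\begin{thm}\label{thm:main}
Let $G$ be simply connected and let $W$ be faithful. The following are equivalent, where \textup{(1)--(4)} are required for all $p,q\ge0$.
\begin{enumerate}
\item $A(V)$ is differentially finitely generated.
\item $A(V)$ is differentially finitely presented.
\item $\bar D_j(A(V))$ is finite-dimensional for every $j\ge 0$.
\item $H^i(\g[t],\g;K[J_\infty(V)])=0$ for every $i>0$.
\item $\kappa(W)<1$.
\item $G$ is a product of groups $SL_h$, $Sp_{2n}$, $G_2$ and $\Spin_7$, and every nontrivial irreducible summand of $W$ is the basic module of a single factor or its dual.
\end{enumerate}
When they hold, $D_j(A(V))$ is zero in all degrees greater than $(j+1)/(1-\kappa(W))$.
\end{thm}

Under (6), $A(V)$ is a tensor product of a differential polynomial ring and the rings attached to basic pairs. For these we can be more precise. In the last three cases $W\cong W^*$, so we take $q=0$.

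\begin{thm}\label{thm:basic}
Let $(G,W)$ be basic.
\begin{enumerate}
\item For $SL_h$, $Sp_{2n}$ and $G_2$, the map \eqref{eq:natural} is surjective. For $\Spin_7$, the ring $A(V)$ is differentially generated by $K[V]^G$ and the values of the alternating form $\Theta$ of degree $10$ and weight $3$ given in \eqref{eq:theta}. In this case \eqref{eq:natural} is surjective if and only if $p\le 9$.
\item The ideal of relations among minimal differential generators is generated by finitely many relations of degree at most $2m$ and their derivatives.
\item For $G_2$, the kernel of \eqref{eq:natural} is the nilradical $\cN$ of $K[J_\infty(V\git G)]$. As a differential ideal, $\cN$ is minimally generated by the three $GL_p$-modules
\[\Lambda^7K^p,\qquad \mathbb S_{(2,1^6)}K^p,\qquad \Lambda^{12}K^p,\]
of degrees $7,8,12$ and weights $1,1,6$. In particular, $J_\infty(V\git G_2)$ is reduced if and only if $p\le 6$.
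\end{enumerate}
\end{thm}

Here $\mathbb S_{(2,1^6)}$ is a Schur functor. For $SL_h$ and $Sp_{2n}$, parts (1) and (2) are contained in \cite{LS3,LS2}, where they are proved in every characteristic and with explicit relations. Our method is confined to characteristic zero and gives no monomial basis. On the other hand, it treats all groups in the same way, and the vanishing theorem and the bounds on higher syzygies are not contained in those papers.

For simple groups which are not simply connected, we decide finite generation outside three families, which we leave open.

\begin{thm}\label{thm:isogeny}
Let $G$ be simple of any isogeny type and let $W$ be faithful. If $A(V)$ is differentially finitely generated for all $p,q$, then every nontrivial irreducible summand of $W$ is $W_0$ or $W_0^*$, where $(G,W_0)$ is basic, or is $(SO_n,K^n)$, or is one of
\[(PGL_n,\mathfrak{sl}_n)\ \ (n\ge3),\qquad (PSp_6,\Lambda^2K^6/K),\qquad (SL_6/\mu_3,\Lambda^3K^6).\]
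\end{thm}

The converse holds for the basic pairs by Theorem \ref{thm:main}, and for $SO_n$ by \cite{Ni}. None of our proofs uses \cite{Ni}.

The idea of the proof is as follows. The multilinear invariants of degree $d$ are dual to a module $M_d$ over $K[z_1,\dots,z_d]$. Dual descriptions of this kind go back to Feigin and Stoyanovsky \cite{FS}; see also \cite{FKM,Ni}. Away from the line $z_1=\dots=z_d$, the module $M_d$ is determined by smaller degrees, as in the factorization algebras of \cite{BD}. New generators and syzygies are therefore measured by local cohomology along this line. The Garland--Lepowsky theorem gives a free complex of length at most $\kappa d$ with $H_0=M_d$. The line has codimension $d-1$, so for $\kappa<1$ this complex is forced to be a resolution, and the local cohomology can be read off from it.

In Section \ref{sec:coinv} we construct the complex. In Section \ref{sec:res} we prove the vanishing and finiteness theorems, and in Section \ref{sec:app} we deduce the results above. Section \ref{sec:alcoves} contains the calculations with root systems. The factorization property, Lemma \ref{lem:fact}, is proved in Section \ref{sec:fact}.

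The vanishing theorem has two further consequences. It gives a Molien--Weyl formula for $A(V)$. It also shows that every arc space invariant lifts to the corresponding coset of a free field vertex algebra; such cosets were studied for classical groups in \cite{LSS2,LS4}.

\section{Multilinear coinvariants}\label{sec:coinv}

In Sections \ref{sec:coinv} and \ref{sec:res}, $V$ is any finite-dimensional $G$-module and $\kappa=\kappa(V)$. The graded dual of a graded space $N$ is denoted $N^\vee$. The dual of a piece of weight $k$ is again said to have weight $k$.

\subsection{A complex and a derivation}
Let $\fu=t\g[t]$. For a $\g[t]$-module $E$ which is a sum of finite-dimensional $\g$-modules, let
\[C(E)=(\Lambda^\bullet\fu\otimes E)_\g\]
be the Chevalley--Eilenberg chain complex of the pair $(\g[t],\g)$. The functor $C$ is exact, and $H_0(C(E))=E/\g[t]E$. Dually, for a nonnegatively graded module $E$ on which $\fu$ lowers the weight, $H^i(\g[t],\g;E)$ is the cohomology of $(\Lambda^\bullet\fu^\vee\otimes E)^\g$.

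For a finite set $S$, put $P_S=K[z_i\mid i\in S]$. Then $V[t]^{\otimes S}=V^{\otimes S}\otimes P_S$, and $\xi t^k$ acts by the $P_S$-linear operator $\sum_i z_i^k\xi_i$, where $\xi_i$ is $\xi$ acting on the $i$-th factor. Define
\[C_S=C(V[t]^{\otimes S}),\qquad M_S=H_0(C_S).\]
For $S=\{1,\dots,d\}$ we write $P$, $C_d$ and $M_d$. The complex $C_d$ consists of free $P$-modules and carries an action of the symmetric group $\fS_d$. It is graded by weight, where $t$ and the $z_i$ have weight $1$.

The space $M_d^\vee$ is the multilinear part of $A(V^{\oplus d})$. More generally, the component of $A(V^{\oplus d})$ which is linear in the copies indexed by $S$ and independent of the others is $M_S^\vee$. By polarization,
\begin{equation}\label{eq:polar}
H^i(\g[t],\g;K[J_\infty(V)])=\bigoplus_{d\ge0}\big(H_i(C_d)^\vee\big)_{\fS_d}.
\end{equation}

The operator $\delta=\sum_i\partial/\partial z_i$ normalizes $\g[t]$, so it acts on $M_d$. It is the transpose of $\partial$. Put $c=\frac1d\sum_i z_i$. Let $P'\subset P$ be the polynomial ring in $d-1$ variables generated by the $z_i-z_j$, and let $\fm$ be its graded maximal ideal. Since $\delta$ is locally nilpotent and $[\delta,c]=1$, we have
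\begin{equation}\label{eq:split}
M_d=M_d'\otimes K[c],\qquad M_d'=\ker\delta,
\end{equation}
where $M_d'$ is a $P'$-module. The same holds for every nonnegatively graded $P$-module $N$ with a compatible operator $\delta$ of weight $-1$, and $N\mapsto N'=\ker\delta$ is exact.

\subsection{The minimal model}
Identify the real span of the roots with its dual by the Killing form. Alcoves are the components of the complement of the hyperplanes $(\alpha,x)\in\mathbb Z$. The fundamental alcove contains $2\rho$. For an alcove $\sigma$ in the dominant chamber and a positive root $\alpha$, let $n_\alpha$ be the integer part of $(\alpha,x)$ for $x\in\sigma$. Put
\[\ell(\sigma)=\sum_{\alpha>0}n_\alpha,\qquad
\lambda_\sigma=\sum_{\alpha>0}n_\alpha\alpha,\qquad
e(\sigma)=\sum_{\alpha>0}\binom{n_\alpha+1}{2}.\]
The weight $\lambda_\sigma$ is dominant, and $2(\lambda_\sigma+\rho)$ is the point of $\sigma$ conjugate to $2\rho$ under the affine Weyl group. Let $L(\lambda)$ be the irreducible module of highest weight $\lambda$. The theorem of Garland and Lepowsky \cite{GL}, in the form given in \cite{K2}, states that
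\begin{equation}\label{eq:GL}
H_i(\fu,K)\cong\bigoplus_{\ell(\sigma)=i}L(\lambda_\sigma)^*,
\end{equation}
where the summand indexed by $\sigma$ has weight $e(\sigma)$. (The sum is self-dual in each weight, so the duals are only a convenience.)

We say that $\sigma$ \emph{occurs in degree $d$} if $L(\lambda_\sigma)$ is a summand of $V^{\otimes d}$. Define the graded $\fS_d$-module
\[B_i=\bigoplus_{\ell(\sigma)=i}\Hom_\g(L(\lambda_\sigma),V^{\otimes d}).\]

\begin{lemma}\label{lem:model}
As a graded $\fS_d$-equivariant complex of $P$-modules, $C_d$ is homotopy equivalent to a complex $F$ with $F_i=B_i\otimes P$, whose differential vanishes at $z=0$.
\end{lemma}
\begin{proof}
The differential of $C_d=(\Lambda^\bullet\fu\otimes V^{\otimes d})_\g\otimes P$ has two parts. The first comes from the bracket of $\fu$ and does not involve $z$. By \eqref{eq:GL} its homology is $B_\bullet\otimes P$. The second comes from the action of $\fu$. It vanishes at $z=0$ and lowers the weight in $\Lambda^\bullet\fu$. Choose a graded equivariant contraction of $(\Lambda^\bullet\fu\otimes V^{\otimes d})_\g$ onto $B_\bullet$ and apply the homological perturbation lemma. The resulting series are finite on each element, because the second part lowers the weight in $\Lambda^\bullet\fu$.
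\end{proof}

The next lemma is proved in Section \ref{sec:alcoves}.

\begin{lemma}\label{lem:length}
Every dominant alcove satisfies $\ell(\sigma)\le4(\lambda_\sigma,\rho)$. Consequently $B_i=0$ for $i>\kappa d$.
\end{lemma}

In particular, $F$ is a bounded complex of finitely generated modules.

\subsection{Factorization}
For disjoint sets $S$ and $T$, the diagonal embedding $\g[t]\to\g[t]\oplus\g[t]$ induces a $P_{S\sqcup T}$-linear chain map
\begin{equation}\label{eq:coproduct}
C_{S\sqcup T}\longrightarrow C_S\otimes_K C_T.
\end{equation}
On $H_0$ it is the transpose of the multiplication of invariants. Let $U_{S,T}$ be the open set where $z_i\ne z_j$ for all $i\in S$ and $j\in T$. We postpone the proof of the following lemma to Section \ref{sec:fact}.

\begin{lemma}\label{lem:fact}
The map \eqref{eq:coproduct} is a quasi-isomorphism over $U_{S,T}$.
\end{lemma}

As $S\sqcup T$ runs over the decompositions of $\{1,\dots,d\}$ into two nonempty sets, the $U_{S,T}$ cover the complement of the line $\Delta=\{z_1=\dots=z_d\}$.

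\section{A free resolution}\label{sec:res}

In this section we assume $\kappa<1$.

\begin{thm}\label{thm:res}
The complex $F$ is the minimal free resolution of $M_d$. Hence $M_d$ has projective dimension at most $\kappa d$, and
\[H^i(\g[t],\g;K[J_\infty(V)])=0\qquad\text{for } i>0.\]
\end{thm}
\begin{proof}
For $d=0$ there is no higher homology, by \eqref{eq:GL}. For $d\ge1$, Lemma \ref{lem:length} shows that $F$ has length at most $d-1$. This settles $d=1$. Let $d\ge2$. By induction, Lemma \ref{lem:fact} and the K\"unneth formula, $\bigoplus_{i>0}H_i(F)$ is supported on $\Delta$.

Suppose that this module is nonzero, and localize at a minimal prime of its support. We obtain a free complex of length at most $d-1$, over a regular local ring of dimension at least $d-1$, whose higher homology is nonzero and has finite length. This contradicts the acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{PS}. The last assertion follows from \eqref{eq:polar}.
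\end{proof}

By \eqref{eq:split}, the minimal resolution of $M'_d$ over $P'$ is $F'=F/cF$, with terms $B_i\otimes P'$.

\subsection{Generators and syzygies}
In characteristic zero, $D_j(A)$ is the homology of the Harrison complex, whose $j$-th term is $A_+^{\otimes(j+1)}$ modulo shuffle products \cite[\S\S3.5, 4.2]{Lo}. Moreover,
\begin{equation}\label{eq:additive}
D_j(A_1\otimes A_2)=D_j(A_1)\oplus D_j(A_2).
\end{equation}
Let
\[\cH=(\cH^0\to\cH^1\to\dots\to\cH^{d-1})\]
be the graded dual of the multilinear part of the Harrison complex of $A(V^{\oplus d})$. Then $\cH^0=M_d$, and $\cH^k$ is a finite direct sum of modules
\[M_\pi=M_{S_0}\otimes\dots\otimes M_{S_k},\]
where $\pi=\{S_0,\dots,S_k\}$ is a partition of $\{1,\dots,d\}$ into nonempty sets. The differentials are built from \eqref{eq:coproduct}, so they are $P$-linear and commute with $\delta$.

We have $H^j(\cH)=H^j(\cH')\otimes K[c]$. Polarization therefore shows that $D_j(A(V))$ is a free $K[\partial]$-module, and that in degree $d$
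\begin{equation}\label{eq:Dbar}
\bar D_j(A(V^{\oplus p}))_d=\big(H^j(\cH')^\vee\otimes(K^p)^{\otimes d}\big)_{\fS_d}.
\end{equation}

\begin{lemma}\label{lem:ss}
Each $H^j(\cH')$ is finite-dimensional, and there is a spectral sequence
\[E_1^{k,i}=H^i_\fm\big((\cH^k)'\big)\ \Longrightarrow\ H^{k+i}(\cH').\]
\end{lemma}
\begin{proof}
Let $S\sqcup T=\{1,\dots,d\}$ with $S$ and $T$ nonempty. The inclusion
\[A(V^{\oplus S})\otimes A(V^{\oplus T})\subset A(V^{\oplus d})\]
induces a map from $\cH$ to the corresponding complex of the smaller algebra. The target is acyclic, since by \eqref{eq:additive} the Andr\'e--Quillen homology of the smaller algebra has no multilinear part. On the terms, the map is
\[M_\pi\longrightarrow\bigotimes_i\,(M_{S_i\cap S}\otimes M_{S_i\cap T}),\]
which is an isomorphism over $U_{S,T}$ by Lemma \ref{lem:fact}. So $\cH$ is exact outside $\Delta$, and the finitely generated modules $H^j(\cH')$ are supported at $\fm$. They are therefore finite-dimensional and equal to the local hypercohomology of $\cH'$. This gives the spectral sequence.
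\end{proof}

\begin{thm}\label{thm:finite}
The space $\bar D_j(A(V))$ is finite-dimensional, and $D_j(A(V))$ is zero in degrees $d>(j+1)/(1-\kappa)$. The ring $A(V)$ is differentially finitely presented.
\end{thm}
\begin{proof}
Tensoring the resolutions of the $M_{S_i}$ shows that $M_\pi$ has projective dimension at most $\kappa d$ over $P$. The same is then true of $M'_\pi$ over $P'$. By the Auslander--Buchsbaum formula,
\[H^i_\fm(M'_\pi)=0\qquad\text{for } i<d-1-\kappa d.\]
Lemma \ref{lem:ss} gives $H^j(\cH')=0$ for $j<d-1-\kappa d$. Together with \eqref{eq:Dbar}, this proves the first sentence.

Lift a homogeneous basis of $\bar D_0$ to $A(V)$. Since $D_0$ is free over $K[\partial]$, these elements and their derivatives form a minimal generating set. They give a minimal presentation $A(V)=R/I$, in which $R$ is a differential polynomial ring in finitely many variables and $I/R_+I=D_1$. Lifts of a basis of $\bar D_1$, together with their derivatives, span $I/R_+I$ and hence generate $I$.
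\end{proof}

\subsection{The first two local cohomology modules}
Put $N_i(d)=H^i_\fm(M'_d)^\vee$.

\begin{prop}\label{prop:low}
We have $H^0(\cH')^\vee=N_0(d)$. If $N_0(r)$ is concentrated in weight $0$ for all $r$, then $H^1(\cH')^\vee$ and $N_1(d)$ agree in all nonnegative weights.
\end{prop}
\begin{proof}
By \eqref{eq:split},
\[M'_\pi=M'_{S_0}\otimes\dots\otimes M'_{S_k}\otimes K[y_1,\dots,y_k],\]
where the $y_i$ are differences between the averages of the variables in the blocks. Hence $H^0_\fm(M'_\pi)=0$ for $k\ge1$. The spectral sequence gives $H^0(\cH')=H^0_\fm(M'_d)$ and
\[H^1(\cH')=\ker\big(H^1_\fm(M'_d)\to H^1_\fm((\cH^1)')\big).\]
For $k=1$, the K\"unneth formula gives
\[H^1_\fm(M'_\pi)=N_0(|S_0|)^\vee\otimes N_0(|S_1|)^\vee\otimes y_1^{-1}K[y_1^{-1}].\]
Under our hypothesis this has only negative weights.
\end{proof}

The top local cohomology of $P'$ has a one-dimensional socle of weight $1-d$, on which $\fS_d$ acts by the sign. Local duality \cite[\S3.6]{BH} therefore gives the following description, in terms of the transpose of $F'$.

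\begin{lemma}\label{lem:dual}
The module $N_i(d)$ is a subquotient of $B_{d-1-i}^*\otimes\sgn\otimes P'$. Here the generators indexed by $\sigma$ have weight $e(\sigma)-d+1$, and each variable of $P'$ lowers the weight by one. If $B_{d-i}=0$, then $N_i(d)$ is the cokernel of the transpose of $F'_{d-1-i}\to F'_{d-2-i}$, twisted by $\sgn$, and these generators are minimal.
\end{lemma}

\section{Applications}\label{sec:app}

\subsection{Generators}
Let $(G,W)$ be basic. We apply the previous sections to $W\oplus W^*$ for $SL_h$, and to $W$ in the other cases; formula \eqref{eq:Dbar} then covers any number of copies. (For $SL_h$, the case $p\neq q$ follows by setting some arguments equal to zero.) For $G_2$ and $\Spin_7$, let $\omega$ be the highest weight of $W$ and let $\beta$ be the short simple root. The following lemma is proved in Section \ref{sec:alcoves}.

\begin{lemma}\label{lem:table}
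Suppose that $\sigma$ occurs in degree $d$, and write $\lambda,\ell,e$ for $\lambda_\sigma,\ell(\sigma),e(\sigma)$.
\begin{enumerate}
\item For $SL_h$, $Sp_{2n}$ and $G_2$: if $\ell=d-1$, then $e=\ell$. For $G_2$ this forces $d\le4$.
\item For $\Spin_7$: if $\ell=d-1$, then either $e=\ell$ and $d\le7$, or $(d,\lambda,e)=(10,10\omega,12)$. If $d=10$ and $\ell=8$, then $(\lambda,e)$ is $(10\omega-\beta,11)$ or $(10\omega-5\beta,9)$.
\item For $G_2$: the cases with $\ell=d-2$ and $e\ge d$ are exactly
\[(d,\lambda,e)=(7,7\omega,7),\quad(8,8\omega-\beta,8),\quad(12,12\omega,17).\]
The last is the only case with $d=12$ and $\ell=10$. If $d=12$ and $\ell=9$, then $(\lambda,e)$ is $(12\omega-\beta,16)$ or $(12\omega-4\beta,14)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cyclic}
For $\Spin_7$, the module $N_0(10)$ is the sign representation in weight $3$. For $G_2$, the module $N_1(12)$ is the sign representation in weight $6$.
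\end{lemma}
\begin{proof}
Let $d=10$ or $12$, respectively. The multiplicity space of $L(d\omega)$ in $W^{\otimes d}$ is the trivial representation of $\fS_d$. By Lemmas \ref{lem:dual} and \ref{lem:table}, the module in question is $\sgn\otimes P'/I$, with its generator in the stated weight. The ideal $I$ is generated by the entries of the last differential of $F'$, so $I\neq0$. These entries are linear forms, indexed by the multiplicity space of $L(d\omega-\beta)$, and cubic forms, indexed by the multiplicity space $Z$ of $L(d\omega-r\beta)$ with $r=5$ or $r=4$.

We claim that the cubic entries vanish. Let $Y\subset W$ be spanned by the weight spaces of $\omega$ and $\omega-\beta$. It is the standard module for the $SL_2$ attached to $\beta$. Every vector of weight $d\omega-r\beta$ lies in $Y^{\otimes d}$, so $Z$ consists of $SL_2$-highest vectors of weight $d-2r<d-6$. All highest weights of $\Sym^{d-3}Y\otimes Y^{\otimes3}$ are at least $d-6$. Hence $Z$ has no nonzero $\fS_{d-3}$-invariants. But every cubic monomial is fixed by a conjugate of $\fS_{d-3}$, so every irreducible constituent of the space of cubic forms has such invariants. By equivariance, the cubic entries are zero.

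Thus $I$ is generated by a nonzero $\fS_d$-stable space of linear forms. The linear forms in $P'$ are an irreducible representation, so $I=\fm$.
\end{proof}

We now write down the extra generator for $\Spin_7$. Let $e_1,\dots,e_8$ be an orthonormal basis of $W$. Since $\g$ occurs once in $\Lambda^2W^*$, there is a constant $\gamma$ such that
\[\sum_a\Phi(e_a,\xi e_a,u,v)=\gamma\langle\xi u,v\rangle\qquad(\xi\in\g).\]
For arcs $v_1,\dots,v_{10}$ in $W$, define
\begin{equation}\label{eq:theta}
\begin{split}
\Theta=\Alt\Big(&8\sum_a\det(v_1^{(0)},\dots,v_7^{(0)},e_a)\,\Phi(e_a,v_8^{(1)},v_9^{(1)},v_{10}^{(1)})\\
&+3\gamma\det(v_1^{(0)},\dots,v_8^{(0)})\,\langle v_9^{(1)},v_{10}^{(2)}\rangle\Big),
\end{split}
\end{equation}
where $\Alt$ is alternation over the ten arcs.

\begin{lemma}\label{lem:theta}
$\Theta$ is a nonzero $\g[t]$-invariant.
\end{lemma}
\begin{proof}
The first summand is the nonzero element of $\Lambda^7W^*\otimes\Lambda^3W^*\cong W\otimes\Lambda^3W^*$ defined by $\Phi$. The second involves $v^{(2)}$, so $\Theta\ne0$. Both summands are $G$-invariant. Since $\g$ and $t\g$ generate $\g[t]$, it remains to check the variation $v^{(k)}\mapsto\xi v^{(k-1)}$. Put
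\[X=\Alt\big(\det(v_1^{(0)},\dots,v_8^{(0)})\langle\xi v_9^{(1)},v_{10}^{(1)}\rangle\big).\]
By Cramer's rule, $8\det(u_1,\dots,u_7,e_a)u_8$ and $\det(u_1,\dots,u_8)e_a$ have the same alternation in $u_1,\dots,u_8$. Hence the first summand varies by $3\gamma X$. In the second summand, varying $v_9^{(1)}$ gives an expression alternating in nine vectors of $W$, which is zero. Varying $v_{10}^{(2)}$ gives $-3\gamma X$, because $\xi$ is skew.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}, parts \textup{(1)} and \textup{(2)}]
The weights of $N_0(d)$ are nonnegative, since $H^0_\fm(M'_d)\subset M'_d$. By Lemmas \ref{lem:dual} and \ref{lem:table}, $N_0(d)$ is concentrated in weight $0$, except when $G=\Spin_7$ and $d=10$. The weight zero part of $A(V)$ is $K[V]^G$. So Proposition \ref{prop:low} and \eqref{eq:Dbar} prove (1) for the first three groups.

For $\Spin_7$, Lemma \ref{lem:cyclic} shows that the positive weight part of $\bar D_0(A(V))$ is $\Lambda^{10}K^p$, in degree $10$ and weight $3$. It remains to see that $\Theta$ is not decomposable. A decomposable multilinear invariant of degree $10$ is a sum of products of derivatives of inner products and Cayley forms. Since $4\nmid10$, each product has a factor $\partial^k\langle v_i,v_j\rangle$, so its alternation is zero. As $\Theta$ is alternating and nonzero, it is not decomposable.

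Part (2) is Theorem \ref{thm:finite} with $j=1$.
\end{proof}

\subsection{Relations for $G_2$}
\begin{proof}[Proof of Theorem \ref{thm:basic}, part \textup{(3)}]
The scheme $J_\infty(V\git G)$ is irreducible by Kolchin's theorem \cite{Kol}. The quotient map is dominant and generically smooth, so the induced map of arc spaces is dominant. Since $A(V)$ is a domain, the kernel of \eqref{eq:natural} is $\cN$.

By part (1), we may take the minimal presentation $A(V)=R/I$ with differential generators of weight $0$. Then $K[J_\infty(V\git G)]=R/I_0$, where $I_0$ is the differential ideal generated by the weight zero part of $I$. The space of minimal differential generators of $\cN=I/I_0$ is therefore the positive weight part of $\bar D_1(A(V))$. By Proposition \ref{prop:low} and \eqref{eq:Dbar}, it is determined by the positive weight parts of the $N_1(d)$.

By Lemmas \ref{lem:dual} and \ref{lem:table}, these vanish unless $d=7$, $8$ or $12$, and in these degrees $B_{d-1}=0$. For $d=7$ and $d=8$ the largest weight is $1$. The weight $1$ part then consists exactly of the minimal generators indexed by $7\omega$ and by $8\omega-\beta$, respectively. The two multiplicity spaces are the trivial representation of $\fS_7$ and the $7$-dimensional standard representation of $\fS_8$. After twisting by the sign, they give $\Lambda^7K^p$ and $\mathbb S_{(2,1^6)}K^p$. For $d=12$, Lemma \ref{lem:cyclic} gives $\Lambda^{12}K^p$ in weight $6$. All three modules vanish for $p\le6$, and the first is nonzero for $p\ge7$.
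\end{proof}

\begin{remark}
The relation of degree $7$ is
\[\Alt\big(4\,\partial\varphi(v_1,v_2,v_3)\cdot\psi(v_4,\dots,v_7)-3\,\varphi(v_1,v_2,v_3)\cdot\partial\psi(v_4,\dots,v_7)\big)=0.\]
Indeed, these two products span the alternating part of $R$ in degree $7$ and weight $1$. They are proportional in $A(V)$ because $(W^*\otimes\Lambda^6W^*)^G$ is one-dimensional, and setting $v_i^{(1)}=v_i^{(0)}$ gives the ratio.
\end{remark}

\subsection{The converse}
Fix a maximal torus $T\subset G$. Call a faithful module $W$ \emph{unimodular} if every set of its weights which is a basis of $X^*(T)\otimes\mathbb Q$ is a basis of $X^*(T)$.

\begin{prop}\label{prop:uni}
If $W$ is faithful and $A(V)$ is differentially finitely generated for all $p,q$, then $W$ is unimodular.
\end{prop}
\begin{proof}
Everything is defined over $\overline{\mathbb Q}$, and $\bar D_0$ commutes with field extension. So we may take $K=\mathbb C$. We use the following result \cite[Corollary 3.14]{LSS1}: if a closed orbit in $V$ has a finite isotropy group which acts nontrivially on the slice representation, then $A(V)$ is not differentially finitely generated.

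Suppose that $W$ is not unimodular. Then there is an element $s\ne1$ of finite order in $T$ such that the weights of the fixed space $W^s$ span $X^*(T)\otimes\mathbb Q$. Choose a Hermitian form on $W$ which is invariant under a maximal compact subgroup containing $s$. Let $w_1,\dots,w_r$ be an orthonormal basis of $W^s$, and let $w_i^*\in W^*$ be the corresponding linear forms. Put
\[v=(w_1,\dots,w_r,0;\,w_1^*,\dots,w_r^*)\in W^{\oplus(r+1)}\oplus{W^*}^{\oplus r}.\]
The contributions of $w_i$ and $w_i^*$ to the moment map cancel, so $Gv$ is closed \cite{KN}. Its isotropy group $H$ is therefore reductive.

The group $H$ is the pointwise stabilizer of $W^s\oplus(W^*)^s$. So it contains $s$, it is normalized by $T$, and $H\cap T$ is finite. A torus acting on a connected reductive group centralizes a maximal torus of that group, and $T$ is its own centralizer in $G$. Hence $H$ is finite. The slice representation contains the extra copy of $W$, on which $s$ acts nontrivially. This is a contradiction.
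\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:isogeny}]
The values $\kappa=1-1/m$ give (6)$\Rightarrow$(5). By Theorems \ref{thm:res} and \ref{thm:finite}, (5) implies (2), (3), (4) and the degree bound. Each of (2) and (3) implies (1). Proposition \ref{prop:uni} and Lemma \ref{lem:sc} below give (1)$\Rightarrow$(6).

Assume (4), and form $C_d$ using $W$. Taking multilinear parts for $V=W^{\oplus d}$ shows that $F$ is the minimal resolution of $M_d$. By \eqref{eq:split}, its length is at most $d-1$. Let $\lambda$ be a highest weight of $W$ with $4(\lambda,\rho)=\kappa(W)$. Choose $d\geq 1$ such that $2d\lambda$ lies in the coroot lattice. The translate $\sigma$ of the fundamental alcove by $2d\lambda$ has $\lambda_\sigma=d\lambda$ and $\ell(\sigma)=\kappa(W)d$. It occurs in degree $d$, so $\kappa(W)d\le d-1$. This is (5).

Theorem \ref{thm:isogeny} follows from Proposition \ref{prop:uni} and Lemma \ref{lem:simple} below.
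\end{proof}

\subsection{Hilbert series and cosets}
Taking Euler characteristics in Theorem \ref{thm:res} gives the following formula. Here $[f]^G$ is the multiplicity of the trivial character in a virtual character $f$, taken coefficientwise.

\begin{cor}
If $\kappa(V)<1$, the Hilbert series of $A(V)$ by degree and weight is
\[\sum_{d,k}\dim A(V)_{d,k}\,x^dy^k=\left[\,\prod_{k\ge0}\frac{\det(1-y^{k+1}g\mid\g)}{\det(1-xy^kg\mid V^*)}\right]^G.\]
\end{cor}

Now let $V=V_0\oplus V_1$, where $V_0$ is a symplectic and $V_1$ an orthogonal $G$-module. Let $\cF$ be the tensor product of the $\beta\gamma$-system on $V_0$ and the free fermion algebra on $V_1$, with generators of conformal weight $1/2$. Quadratic currents give an action of $\g[t]$ on $\cF$, and $\cF^{\g[t]}$ is the coset of the affine vertex algebra which they generate. Let $\cF_d$ be spanned by the normally ordered products of at most $d$ derivatives of generators. This filtration is $\g[t]$-stable, and $\gr\cF$ is the ring of functions on the arc space of $V$, with $V_1$ odd; see \cite{LSS2}.

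\begin{cor}
If $\kappa(V)<1$, then $\gr(\cF^{\g[t]})=(\gr\cF)^{\g[t]}$, and $\cF^{\g[t]}$ is strongly finitely generated. When $V$ is a sum of basic modules, it is strongly generated in conformal weights $1,\frac32,2$ for $G_2$, and in conformal weights $1,2,8$ for $\Spin_7$.
\end{cor}
\begin{proof}
Formulas \eqref{eq:polar} and \eqref{eq:Dbar} hold for $\gr\cF$ when $\fS_d$ acts with Koszul signs. So each $\gr_d\cF$, and hence each $\cF_d$, has no higher cohomology. The long exact sequence shows that $\cF_d^{\g[t]}\to(\gr_d\cF)^{\g[t]}$ is surjective. By induction on $d$, lifts of differential generators of $(\gr\cF)^{\g[t]}$ strongly generate the coset. A generator of degree $d$ and weight $k$ has conformal weight $d/2+k$.
\end{proof}

\section{Some properties of alcoves and weights}\label{sec:alcoves}

\subsection{The length of an alcove}
\begin{proof}[Proof of Lemma \ref{lem:length}]
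Write $x=2(\lambda_\sigma+\rho)=u(2\rho)+z$, with $u$ in the Weyl group and $z$ in the coroot lattice. Let $I$ be the set of positive roots made negative by $u$, and let $\mu=\rho-u^{-1}\rho$ be their sum.

We have $0<(\gamma,2\rho)<1$ for every positive root $\gamma$. So the fractional parts of the numbers $(\alpha,x)$ for $\alpha>0$ are the $(\gamma,2\rho)$ for positive $\gamma\notin I$, and the $1-(\gamma,2\rho)$ for $\gamma\in I$. Their sum is $4(\rho,\rho)+|I|-4(\mu,\rho)$. Subtracting this from $\sum_{\alpha>0}(\alpha,x)=4(\lambda_\sigma+\rho,\rho)$ gives
\[\ell(\sigma)=4(\lambda_\sigma,\rho)+4(\mu,\rho)-|I|.\]
Since $\rho-\mu$ and $\rho$ have the same length, $4(\mu,\rho)=(\mu,\mu+2\rho)$. Now $\mu$ is a weight of some summand $L(\nu)$ of $\Lambda^{|I|}\g$. By Kostant's theorem \cite[Theorem 5]{K1}, the eigenvalues of the Casimir operator on $\Lambda^k\g$ are at most $k$. Hence
\[(\mu,\mu+2\rho)\le(\nu,\nu+2\rho)\le|I|,\]
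which proves the inequality. If $\sigma$ occurs in degree $d$, then $\lambda_\sigma$ is a sum of $d$ weights of $V$, so $\ell(\sigma)\le\kappa d$.
\end{proof}

\subsection{The longest alcoves in a given degree}
\begin{proof}[Proof of Lemma \ref{lem:table}]
Let $\theta$ be the highest root. Note that
\[e-\ell=\sum_{\alpha>0}\binom{n_\alpha}{2},\]
so $e=\ell$ whenever $n_\theta\le1$.

\smallskip
\emph{Case 1: $SL_h$ and $Sp_{2n}$.} Here $m$ is the dual Coxeter number, so $(\theta,\theta)=1/m$ and $(\rho,\theta^\vee)=m-1$. The inequality $d-1=\ell\le\kappa d$ gives $d\le m$. The weights of $W$ and $W^*$ take values at most $1$ on $\theta^\vee$, so $(\lambda,\theta^\vee)\le m$. Therefore
\[(\theta,2(\lambda+\rho))=(\lambda+\rho,\theta^\vee)/m<2,\]
and $n_\theta\le1$.

\smallskip
\emph{Case 2: $\Spin_7$.} Let $x_1>x_2>x_3>0$ be the values of $\epsilon_1,\epsilon_2,\epsilon_3$ at a point of $\sigma$. Write $n_i$ and $n_{ij}^\pm$ for the integer parts of $x_i$ and $x_i\pm x_j$. Here $\theta=\epsilon_1+\epsilon_2$, $\beta=\epsilon_3$ and $\omega=\frac12(1,1,1)$. The weights of $W$ are $\frac12(\pm1,\pm1,\pm1)$, so $d\ge2\lambda_1$. This gives
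\begin{equation}\label{eq:B3}
d-\ell\ge(n_{12}^+-n_3)+n_{12}^-+(n_{13}^--n_{23}^-)+(n_{13}^+-n_{23}^+)+(n_1-n_2).
\end{equation}
All five terms are nonnegative, and $n_{12}^+\ge2n_3$. If $n_{12}^+\le1$, then $x_2<1$, so $e=\ell\le6$.

Suppose that $\ell=d-1$ and $n_{12}^+\ge2$. By \eqref{eq:B3}, $n_{12}^+=2$ and $n_3=1$. Thus $x_3>1$ and $x_1+x_2<3$. It follows that all $n_i=1$, all $n_{ij}^+=2$ and all $n_{ij}^-=0$. So $\lambda=(5,5,5)$, $\ell=9$ and $e=12$.

Suppose that $d=10$ and $\ell=8$. Then $n_3=0$, since otherwise $\ell\ge9$. So $n_{12}^+=2$, and the other four terms of \eqref{eq:B3} vanish. From $2<x_1+x_2<3$ we get $n_1=n_2=1$, and then $\ell=4+2(n_{23}^++n_{23}^-)$. Hence $(n_{23}^+,n_{23}^-)$ is $(2,0)$ or $(1,1)$. These give $\lambda=(5,5,4)$ with $e=11$, and $\lambda=(5,5,0)$ with $e=9$.

\smallskip
\emph{Case 3: $G_2$.} Write $a=\beta$ and $b$ for the simple roots, and also for their values at a point of $\sigma$. Then $\omega=2a+b$ and $\theta=3a+2b$. Put
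\[\mathbf n=(n_a,\,n_b,\,n_{a+b},\,n_{2a+b},\,n_{3a+b},\,n_\theta).\]
The values of these six roots on $\theta^\vee$ are $0,1,1,1,1,2$, and the weights of $W$ take values at most $1$. Hence
\begin{equation}\label{eq:G2}
d-\ell\ge(\lambda,\theta^\vee)-\ell=n_\theta-n_a,\qquad\text{and also}\qquad n_\theta\ge3n_a.
\end{equation}
If $\ell=d-1$, then $n_\theta\le1$. So $a+b<1$ and $e=\ell\le3$.

Let $\ell=d-2$. If $n_a\ge1$, then \eqref{eq:G2} gives $n_a=1$ and $n_\theta=3$. The inequalities $a>1$ and $3a+2b<4$ force $\mathbf n=(1,0,1,2,3,3)$, so $\lambda=12\omega$, $\ell=10$ and $e=17$. If $n_a=0$, then $n_\theta\le2$, so $2a+b<2$ and $\ell\le7$. In this case $e-\ell\ge2$ requires $n_{3a+b}=n_\theta=2$, and then $b<1$ and $2a+b>1$. So $\mathbf n$ is $(0,0,0,1,2,2)$ or $(0,0,1,1,2,2)$. These give $(\lambda,\ell,e)=(7\omega,5,7)$ and $(8\omega-\beta,6,8)$. The three alcoves exist, since they contain the points $(a,b)=(1.1,0.1)$, $(0.7,0.1)$ and $(0.6,0.5)$. They occur in the stated degrees, because $W^{\otimes d}$ contains $L(d\omega)$ and $L(d\omega-\beta)$.

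Finally let $d=12$ and $\ell=9$. Then $n_a=0$, since otherwise $\ell\ge10$. Also $n_\theta=3$, by \eqref{eq:G2} and the bound $\ell\le 7$ for $n_\theta\le2$. It follows that
\[n_{a+b}=1,\qquad n_b\le1,\qquad n_{2a+b}\le2,\qquad n_b+n_{3a+b}\le3.\]
So $\mathbf n$ is $(0,0,1,2,3,3)$ or $(0,1,1,2,2,3)$. These give $(\lambda,e)=(12\omega-\beta,16)$ and $(12\omega-4\beta,14)$.
\end{proof}

\subsection{Unimodular modules}
We use the numbering and tables of \cite{B}.

\begin{lemma}\label{lem:sc}
If $G$ is simply connected and $W$ is unimodular, then condition \textup{(6)} of Theorem \ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of points $x$ with $|(\mu,x)|<1$ for all weights $\mu$ of $W$. It is bounded, convex and stable under the Weyl group. We claim that it contains every point $x$ of the closed fundamental alcove.

The inequalities $\lfloor(\mu,x)\rfloor\le(\mu,y)\le\lceil(\mu,x)\rceil$ define a nonempty polytope. At a vertex $y$, a spanning set of weights takes integer values. By unimodularity, $y$ is a cocharacter, so it lies in the coroot lattice. Moreover $x-y\in\Omega$. Thus $\Omega$ meets the affine Weyl orbit of $x$. Choose a dominant point $x'$ of least length in the intersection.

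Suppose that $(\theta,x')>1$ for the highest root $\theta$ of some factor. Then the reflection of $x'$ in the wall $\theta=1$ lies strictly between $x'$ and its reflection in the wall $\theta=0$. It therefore lies in $\Omega$ and is shorter than $x'$, a contradiction. So $x'$ lies in the closed fundamental alcove, and $x'=x$. This proves the claim.

Hence every highest weight of $W$ has maximum less than $1$ on the closed alcove. For a simple factor with $\theta=\sum m_i\alpha_i$, the maximum of a dominant weight $\sum c_i\alpha_i$ is $\max_i c_i/m_i$. By the tables, the fundamental weights with maximum less than $1$ are
\[\omega_1,\omega_n\ \text{in } A_n,\qquad \omega_1\ \text{in } C_n,\qquad \omega_3\ \text{in } B_3,\qquad \omega_1\ \text{in } G_2.\]
Their maxima are $\frac n{n+1}$, $\frac12$, $\frac34$ and $\frac23$, all at least $\frac12$. So the double of such a weight has maximum at least $1$, and so does a sum of two of them from different factors. The only remaining sum of two is $\omega_1+\omega_n=\theta$ in $A_n$, with maximum $1$. Thus each nonzero highest weight of $W$ is one of those listed. Every factor of $G$ occurs, since $W$ is faithful.
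\end{proof}

\begin{lemma}\label{lem:simple}
If $G$ is simple and $W$ is unimodular, then the conclusion of Theorem \ref{thm:isogeny} holds.
\end{lemma}
\begin{proof}
The weights of a nontrivial irreducible summand span $X^*(T)\otimes\mathbb Q$, so they generate $X^*(T)$. Each such summand is therefore faithful and unimodular. In the list of Theorem \ref{thm:isogeny}, the group determines the module up to duality. So we may assume that $W$ is irreducible.

If a weight is a combination of linearly independent weights, the coefficients are integers. Exchanging it with one of those weights shows that every coefficient is $0$ or $\pm1$. We apply this rule repeatedly.

If a weight $\mu$ has $(\mu,\alpha^\vee)\ge2$, then $\mu-\alpha$ and $\mu-2\alpha$ are weights, and the rule forces $\mu=\alpha$. So the highest weight is minuscule or is the dominant short root. In the second case the short roots cannot contain a system of type $D_4$, whose highest root has a coefficient $2$. This leaves the types $A_n$, $B_n$, $C_3$ and $G_2$, which are on the list. It remains to exclude the minuscule modules which are not on the list.

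(a) For $\Lambda^2K^n$ with $n\ge5$, the weights $\mu_j=\epsilon_1+\epsilon_j$, $j\geq 2$, are independent. The relation $\epsilon_2+\epsilon_3=\mu_2+\mu_3-\frac2{n-2}\sum_j\mu_j$ violates the rule.

(b) Consider $\Lambda^kK^n$ with $3\le k\le n/2$ and $n\ge7$, or the spin module of $B_n$ with $n\ge4$. Let $\mu$ be the highest weight. There are three orthogonal roots $\beta_i$ with $(\mu,\beta_i^\vee)=1$ whose span does not contain $\mu$. The weight $\mu-\sum_i\beta_i$ equals $\sum_i(\mu-\beta_i)-2\mu$.

(c) A half-spin module of $D_5$ has the weights $\mu_0=\frac12(1,1,1,1,1)$ and $\mu_i=\epsilon_i-\mu_0$, and $\mu_0=-\frac13(\mu_1+\dots+\mu_5)$.

(d) Consider a half-spin module of $D_n$ with $n\ge6$, or a minuscule module of $E_6$ or $E_7$. For a Levi subgroup of type $D_5$, it has a half-spin summand on which the connected center acts nontrivially. The six weights of this summand corresponding to $\mu_0,\dots,\mu_5$ are then linearly independent, and $\frac12(\mu_0+\mu_1+\mu_2+\mu_3-\mu_4-\mu_5)$ is a weight.
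\end{proof}

\section{Proof of Lemma \ref{lem:fact}}\label{sec:fact}

At a single point $z$, the lemma is a level zero form of Teleman's theorem on the cohomology of evaluation modules \cite{T}. We derive the form that we need from three known facts about Weyl modules. They are published for simple $\g$, and the semisimple case follows by taking tensor products. For $a\in K$, write $L(\lambda)_a$ for the evaluation module at $t=a$.

\begin{enumerate}
\item[(W1)] The global Weyl module $\bW(\lambda)$ is a graded $\g[t]$-module generated in weight $0$. It is free over a finitely generated polynomial ring $R_\lambda$ of $\g[t]$-endomorphisms \cite{CP,FL,Na}.
\item[(W2)] The local Weyl module $W(\lambda,a)$ is finite-dimensional and maps onto $L(\lambda)_a$. The kernel has composition factors $L(\mu)_a$ with $\mu<\lambda$. For distinct $a_1,\dots,a_r$ and $\lambda=\sum_j\lambda_j$, the module $\bigotimes_jW(\lambda_j,a_j)$ is the fiber of $\bW(\lambda)$ at a maximal ideal of $R_\lambda$ \cite{CP,CFK}.
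\item[(W3)] The module $U(\g[t])\otimes_{U(\g)}L(\lambda)$ maps onto $\bW(\lambda)$. The kernel has a filtration, finite in each weight, whose quotients are modules $\bW(\mu)$ with $\mu>\lambda$, shifted by positive weights. This is BGG reciprocity \cite{CI}.
\end{enumerate}

\begin{lemma}\label{lem:weyl}
If $a_1,\dots,a_r$ are distinct and some $\lambda_j\ne0$, then $C\big(\bigotimes_jW(\lambda_j,a_j)\big)$ is acyclic.
\end{lemma}
\begin{proof}
We first show that $C(\bW(\lambda))$ is acyclic for $\lambda\ne0$. If not, choose $\lambda\ne0$ such that it has homology in the least possible weight $k$. The induced module in (W3) is free over $U(\fu)$, so its homology is $L(\lambda)_\g=0$. By the choice of $k$, the kernel in (W3) has no homology in weight $k$. The long exact sequence gives a contradiction.

By (W1) and (W2), a Koszul complex over $R_\lambda$ is a finite resolution of $\bigotimes_jW(\lambda_j,a_j)$ by sums of copies of $\bW(\lambda)$. Since $C$ is exact, the lemma follows.
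\end{proof}

\begin{lemma}\label{lem:kunneth}
Let $a_1,\dots,a_r$ be distinct. For each $j$, let $E_j$ be a finite-dimensional $\g[t]$-module whose composition factors are evaluation modules at $a_j$. Then the diagonal map
\[C(E_1\otimes\dots\otimes E_r)\longrightarrow C(E_1)\otimes\dots\otimes C(E_r)\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Suppose first that $E_j=W(\lambda_j,a_j)$ for all $j$. If some $\lambda_j\ne0$, both sides are acyclic by Lemma \ref{lem:weyl}. Otherwise all $E_j$ are trivial. Then both sides have homology $K$ in degree $0$ by \eqref{eq:GL}, and the map is the identity on it.

Both sides are exact in each $E_j$. Hence, with the other arguments fixed, the assertion for two terms of a short exact sequence implies it for the third. By (W2) and induction on the dominance order, we may replace $W(\lambda_1,a_1)$ by any $L(\lambda)_{a_1}$, and then by any $E_1$. We do the same in each of the other arguments in turn.
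\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fact}]
Let $z$ be a closed point of $U_{S,T}$. The fiber of $C_{S\sqcup T}$ at $z$ is $C(\bigotimes_iV_{z_i})$. Group together the factors with equal $z_i$, to obtain modules $E_1,\dots,E_r$ at distinct points. Each group lies within $S$ or within $T$. By Lemma \ref{lem:kunneth}, the fibers of both sides of \eqref{eq:coproduct} map quasi-isomorphically to $\bigotimes_jC(E_j)$, compatibly with \eqref{eq:coproduct}. So the cone of \eqref{eq:coproduct} has an exact fiber at $z$.

By Lemmas \ref{lem:model} and \ref{lem:length}, this cone is homotopy equivalent to a bounded complex of finitely generated free modules. By Nakayama's lemma, such a complex is exact near every point at which its fiber is exact. Hence the cone is exact over $U_{S,T}$.
\end{proof}

\end{document}
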